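\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{prevproof}[2]{\noindent{\em Proof of {#1}~\ref{#2}:}}{\hfill$\square$\vskip\belowdisplayskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\collapse}{\mathsf{NP}\sse\mathsf{P}/\mathrm{poly}}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Amplified Hardness for VCG-Based Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dughmi, Fu and Kleinberg proved that if two-player welfare maximization over a regular class of valuations is APX-hard, then no polynomial-time randomized maximal-in-weighted-range mechanism for $k$ players has approximation ratio $1/k+\eps$, unless $\collapse$. We give a short, self-contained proof of this theorem. It is a single reduction, with no induction on the number of players and no case analysis on the weights. The idea is to shatter the allocations that would be optimal if a fixed bonus were added to the welfare of every allocation.

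The conclusion is also stronger: any such mechanism yields a non-uniform FPTAS for the two-player problem.
\end{abstract}

\section{Introduction}

Can a VCG-based mechanism get around computational hardness by occasionally refusing to sell? A deterministic mechanism of this kind is \emph{maximal in range} (MIR): it commits to a set of allocations and optimizes over that set exactly~\cite{NR07}. With $k$ players, selling all the items as one bundle gives approximation ratio $1/k$. Dobzinski and Dughmi~\cite{DD09} showed that it can be very useful to attach a weight to each allocation in the range, and to carry out the chosen allocation only with probability equal to its weight. The resulting \emph{maximal in weighted range} (MIWR) mechanisms give a truthful-in-expectation FPTAS for multi-unit auctions.

Dughmi, Fu and Kleinberg~\cite{DFK09} showed that for APX-hard valuation classes, weights do not help to beat $1/k$. The weights are also what makes their proof long. This paper shows that they can be handled by one chain of inequalities.

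\subsection{Our contributions}

We give a new proof of the main theorem of~\cite{DFK09} (Theorem~3.1 there). The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\C$ be a regular valuation class whose two-player welfare maximization problem is APX-hard, and let $k\ge1$ and $\eps>0$ be constants. If a polynomial-time randomized MIWR algorithm for $k$ players with valuations in $\C$ has expected approximation ratio at least $1/k+\eps$, then $\collapse$.
\end{theorem}

We actually turn the algorithm into a non-uniform FPTAS for two players (Theorem~\ref{thm:fptas}). An inverse-polynomial hardness gap can therefore replace APX-hardness. We also dispense with the assumption in~\cite{DFK09} that description lengths are polynomial in the number of items. The second theorem of that paper, on budgeted additive valuations, follows in a few more lines (Section~\ref{sec:ba}).

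\subsection{Our techniques}

The standard way to prove hardness for an MIR mechanism is to find a set $W$ of items and two players such that the range \emph{shatters} $W$, that is, realizes every division of $W$ between those players. A hard instance placed on $W$ is then solved exactly. With weights this fails, because the mechanism may pass over the optimal division in favor of a worse allocation with a larger weight.

Our remedy is to choose with care which allocations to shatter. Let $w(S)$ be the weight of the allocation $S$. For an assignment $f$ of the items to the players, let $p_f(S)$ be the number of items on which $S$ agrees with $f$. We let $S^f$ maximize
\[
 w(S)\,\bigl(p_f(S)+\lambda\bigr),
\]
where the \emph{bonus} $\lambda$ stands for the optimal welfare of the instance that we will embed. Thus $S^f$ is the winner when every allocation is credited with solving that instance perfectly. By shattering, some $S^f$ really does solve it. If the other items are valued according to $f$, an allocation can compete with this $S^f$ only by earning almost the whole bonus, whatever its weight.

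For this to work, the assignments $f$ that we use must be nearly identical, so that one valuation on the other items serves for all of them. The following lemma, proved in Appendix~\ref{app:shatter}, arranges that they coincide outside a small set $B$.

\begin{lemma}\label{lem:shatter}
Let $k\ge2$ and $d,t,m$ be positive integers, and let $\eps>0$, with $t\le\eps m$ and
\begin{equation}\label{eq:t}
 \eps(1+\eps)^t>(1+k^2t)^{k^2d}.
\end{equation}
Let $G$ be a set of at least $\eps k^m$ functions $f:[m]\to[k]$. For each $f\in G$, let $S^f:[m]\to[k]\cup\{*\}$ agree with $f$ on at least $(1/k+2\eps)m$ points. Then there are sets $W\sse B\sse[m]$ with $|W|=d$ and $|B|=t$, distinct $a,b\in[k]$, and a function $g:[m]\sm B\to[k]$ with this property: every function $W\to\{a,b\}$ is the restriction of $S^f$ for some $f\in G$ that extends $g$.
\end{lemma}

\subsection{History of these results}

Shattering arguments for MIR mechanisms are due to Papadimitriou, Schapira and Singer~\cite{PSS08}. Mossel, Papadimitriou, Schapira and Singer~\cite{MPSS09} brought them to combinatorial auctions. The bound $1/k$ was obtained by Buchfuhrer and Umans~\cite{BU09} for deterministic mechanisms, and in~\cite{DFK09} for randomized and weighted ones; the three auction papers were combined in~\cite{BDF10}. Daniely, Schapira and Shahaf~\cite{DSS15} simplified and unified the deterministic bounds using generalizations of the VC dimension, and Qiu and Weinberg~\cite{QW24} sharpened them in the communication model. These last two papers concern unweighted ranges. The theorem does not extend to arbitrary ranges of distributions, as Dughmi, Roughgarden and Yan~\cite{DRY11} showed for coverage valuations.

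The only earlier argument we know for weighted ranges is that of~\cite{DFK09}. It inducts on $k$, takes the supremum of the achievable ratios, and splits the range into $k$ weight classes, which are treated in three cases. It needs shattering among $q$ players for every $q\le k$, a theory of ``complexity-defying'' sets of input lengths, and a separate reduction from randomized to non-uniform MIWR algorithms. Our proof needs none of these.

We do borrow from that paper the use of random perfect valuations, and the idea of placing a hard instance next to a perfect profile on disjoint items. Lemma~\ref{lem:shatter} is a two-player variant of its Lemma~1.3 that keeps track of $B$ and $g$. We prove it by the averaging argument of~\cite{BU09,DFK09} followed by a form of Natarajan's lemma~\cite{Nat89,HL95}, a tool also used in~\cite{DSS15}. The final fixing of coins is Adleman's argument~\cite{Adl78}. What is new is the bonus, together with the comparison it permits in Lemma~\ref{lem:key}.

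\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial Auctions}

The items are $[m]$ and the players are $[k]$. An \emph{allocation} is a function $S:[m]\to[k]\cup\{*\}$, where $*$ marks an unsold item. Given a profile $v=(v_1,\dots,v_k)$ of nonnegative set functions, the \emph{welfare} of $S$ is $v(S)=\sum_i v_i(S^{-1}(i))$, and $\OPT(v)=\max_S v(S)$. An algorithm has \emph{ratio} $\alpha$ if its expected welfare is at least $\alpha\,\OPT(v)$ on every input.

\subsection{Valuation Classes}

\begin{definition}[\cite{DFK09}]
A class $\C$ of monotone valuations that vanish on the empty set is \emph{regular} if it contains the one-item valuation of value $1$ and is closed under nonnegative scaling, relabeling of items, and disjoint union. The disjoint union of valuations $v,v'$ on disjoint item sets $M,M'$ is $A\mapsto v(A\cap M)+v'(A\cap M')$.
\end{definition}

A regular class contains all nonnegative additive valuations, and its members can be extended by worthless items.

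\subsection{MIR, MIWR, and Randomized MIWR}

An \emph{MIWR} algorithm has, for each $m$, a fixed range of pairs $(w,S)$ with $w\in[0,1]$. On input $v$ it \emph{selects} a pair maximizing $w\,v(S)$. It then outputs $S$ with probability $w$, and sells nothing otherwise. It is \emph{MIR} if all weights in the range are $1$.

Write $w(S)$ for the supremum of the weights paired with $S$, and put $w(S)=0$ if there are none. The expected welfare is then $\max_S w(S)v(S)$. When this is positive, the selected $S$ attains the maximum and is carried out with probability $w(S)$.

A \emph{randomized} MIWR (or MIR) algorithm first draws a random \emph{seed}, independently of the valuations, and is MIWR (or MIR) for every value of the seed. Our reduction looks only at the allocation that is output, and never needs to compute a weight.

\subsection{Technical Assumptions}

As in~\cite{DFK09}, valuations are given by descriptions from which their rational values can be computed in polynomial time, and the closure operations can be performed on descriptions in polynomial time. An instance of length $s$ has at most $s$ items. We use APX-hardness in the same form as that paper: for some constant $\eta>0$, it is NP-hard to find a two-player allocation of welfare at least $(1-\eta)\OPT$.

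\section{Amplified Hardness for APX-Hard Valuations}\label{sec:main}

We derive Theorem~\ref{thm:main} from the following statement, which assumes no hardness.

\begin{theorem}\label{thm:fptas}
Let $\C$ be regular, and fix $k\ge2$ and $\eps>0$. Suppose that a polynomial-time randomized MIWR algorithm $\A$ for $k$ players, possibly with polynomial advice, has ratio $1/k+4\eps$. Then for all positive integers $s$ and $N\ge2$ there is a circuit of size $\poly(s,N)$ that finds an allocation of welfare at least $(1-3/N)\OPT$ for every two-player instance of length $s$.
\end{theorem}

Decreasing $\eps$ if necessary, assume that $1/\eps$ is an integer. Put $d=s$, and let $t$ be the least positive integer satisfying~\eqref{eq:t}. Taking logarithms shows that $t=O(d\log 2d)$. Set
\[
 \lambda=kNt,\qquad m=\lambda/\eps,
\]
so that $t\le\lambda=\eps m$ and $m=\poly(s,N)$. We will only run $\A$ on $m$ items.

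\subsection{Perfect Valuations}\label{sec:perfect}

The \emph{perfect profile} $p_f$ of a function $f:[m]\to[k]$ is the additive profile in which item $x$ is worth $1$ to player $f(x)$ and $0$ to the others. Thus $p_f(S)$ counts the items on which $S$ agrees with $f$, and $\OPT(p_f)=m$.

By averaging, there is a seed for which the expected welfare of $\A$ on $p_f$, with $f$ uniformly random, is at least $(1/k+4\eps)m$. Fix this seed from now on, and let $w$ be its weight function. Define
\[
 G=\Bigl\{f:\ \max_S w(S)\,p_f(S)\ge(1/k+3\eps)m\Bigr\}.
\]
Since welfare never exceeds $m$, we have $1/k+4\eps\le |G|/k^m+(1/k+3\eps)$, so $|G|\ge\eps k^m$.

For $f\in G$, let $S^f$ be an allocation attaining
\begin{equation}\label{eq:phi}
 \Phi(f)=\max_S\ w(S)\bigl(p_f(S)+\lambda\bigr).
\end{equation}
Weights are at most $1$, so
\begin{equation}\label{eq:large}
 p_f(S^f)+\lambda\ \ge\ \Phi(f)\ \ge\ (1/k+3\eps)m.
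\end{equation}
Hence $S^f$ agrees with $f$ on at least $(1/k+2\eps)m$ items, and Lemma~\ref{lem:shatter} supplies $W,B,a,b$ and $g$.

Let $u$ be the additive profile in which each item $x\notin B$ is worth $1$ to player $g(x)$, and all other item values are $0$. For every $f$ extending $g$ and every allocation $S$,
\begin{equation}\label{eq:u}
 p_f(S)-t\ \le\ u(S)\ \le\ p_f(S).
\end{equation}

\subsection{Embedding a Two-Player Instance}

Let $v$ be a two-player instance with valuations in $\C$, with items $W$ and players $a,b$. Regard it as a $k$-player profile on $[m]$ in which all other items and players contribute nothing. Then $v(S)$ is the welfare of the two-player allocation that $S$ induces on $W$. Since $u$ vanishes on $W$, the valuations of the profile $u+v$ are disjoint unions of members of $\C$, and so belong to $\C$.

\begin{lemma}\label{lem:key}
Suppose $\lambda\le\OPT(v)\le2\lambda$. Then the allocation $S$ that $\A$ selects on input $u+v$ satisfies $w(S)\ge1/k$ and $v(S)\ge(1-1/N)\lambda$.
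\end{lemma}

\begin{proof}
By monotonicity, some optimal allocation for $v$ assigns every item of $W$ to $a$ or $b$. By Lemma~\ref{lem:shatter} it is the restriction of $S^f$ for some $f\in G$ extending $g$. For this $f$ we have $v(S^f)\ge\lambda$, and therefore
\begin{align*}
 w(S)\bigl(u(S)+v(S)\bigr)
 &\ge w(S^f)\bigl(u(S^f)+v(S^f)\bigr) &&\text{as $\A$ selects $S$}\\
 &\ge \Phi(f)-t &&\text{by \eqref{eq:u} and the choice of $S^f$}\\
 &\ge w(S)\bigl(u(S)+\lambda\bigr)-t &&\text{by \eqref{eq:phi} and \eqref{eq:u}.}
\end{align*}
The middle bound $\Phi(f)-t$ is at least $(1/k+2\eps)m$ by~\eqref{eq:large}, while $u(S)+v(S)\le m+2\lambda=(1+2\eps)m$. Hence
\[
 w(S)\ge\frac{1/k+2\eps}{1+2\eps}\ge\frac1k.
\]
Cancelling $w(S)u(S)$ from the two ends of the chain now gives
\[
 v(S)\ \ge\ \lambda-\frac{t}{w(S)}\ \ge\ \lambda-kt\ =\ (1-1/N)\lambda. \qedhere
\]
\end{proof}

\subsection{Main Result}

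It remains to guess the scale of the instance and to fix the remaining coins.

\medskip
\begin{prevproof}{Theorem}{thm:fptas}
Take as advice $B,W,a,b,g$, any advice of $\A$, and the polynomially many bits of the seed that $\A$ can read in the runs below. All of this depends only on $s$ and $N$.

Given a two-player instance $v$ of length $s$, add worthless items until there are $d$, and rename the items $W$ and the players $a,b$. Let $V=v_a(W)+v_b(W)$, so that $V/2\le\OPT(v)\le V$. We may assume $V>0$. For each $c\in\{V/N,2V/N,\dots,V\}$, run $\A$ on $u+(\lambda/c)v$. Return the best of the two-player allocations induced by the outputs.

Consider the largest of these $c$ with $c\le\OPT(v)$; there is one because $N\ge2$. Then $\OPT(v)\le c+V/N\le2c$, so Lemma~\ref{lem:key} applies to $(\lambda/c)v$. Also $c\ge\OPT(v)-V/N\ge(1-2/N)\OPT(v)$. With probability at least $1/k$, this run therefore gives welfare at least
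\[
 (1-1/N)\,c\ \ge\ (1-3/N)\,\OPT(v).
\]

Repeat the procedure $ks$ times, with the same seed and otherwise fresh coins, and keep the best result. The failure probability is at most $e^{-s}$. There are at most $2^s$ instances of length $s$, so some choice of the coins succeeds on all of them. Adding it to the advice gives the circuit.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:main}
For $k=1$ there is nothing to prove, since no ratio exceeds $1$. For $k\ge2$, apply Theorem~\ref{thm:fptas} with $\eps/4$ in place of $\eps$ and a constant $N\ge3/\eta$. We obtain polynomial-size circuits for the NP-hard problem of finding a $(1-\eta)$-approximate two-player allocation. Hence $\collapse$.
\end{prevproof}

\section{Hardness Result for Budgeted Additive Valuations}\label{sec:ba}

A valuation is \emph{budgeted additive} if it is the minimum of a nonnegative additive valuation and a constant. This class is not regular, but for unweighted ranges the usual argument applies.

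\begin{theorem}[\cite{DFK09}; see also \cite{BU09}]\label{thm:ba}
Fix $k\ge2$ and $\eps>0$. If a polynomial-time randomized MIR algorithm for $k$ budgeted additive players has ratio $1/k+\eps$, then $\collapse$.
\end{theorem}

\begin{proof}
The construction of Section~\ref{sec:perfect} uses the algorithm's guarantee only on perfect profiles, which are budgeted additive. Carry it out with $\eps/4$ in place of $\eps$ and $N=2$. Weights are now $0$ or $1$, and $\Phi(f)>0$ for $f\in G$, so each $S^f$ lies in the range. The range therefore realizes every division of $W$ between $a$ and $b$, and the algorithm solves any two-player instance placed on $W$ exactly. With the seed and $W,a,b$ as advice, this decides \textsc{Partition}, by the reduction of~\cite{LLN06}. Given $d$ positive integers with sum $2X$, let both players have these item values and budget $X$. The optimum is $2X$ exactly when the integers split evenly.
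\end{proof}

\appendix

\section{Shattering Results}\label{app:shatter}

Let $H$ be a nonempty set of functions from a finite set $B$ to $[k]$. Say that $H$ \emph{shatters $W\sse B$ to $\{a,b\}$} if every function $W\to\{a,b\}$ is the restriction of a member of $H$. Let $d_{ab}(H)$ be the largest size of such a $W$, and let $D(H)=\sum_{a<b}d_{ab}(H)$. The following is a form of Natarajan's lemma~\cite{Nat89,HL95}, with the usual inductive proof.

\begin{lemma}\label{lem:nat}
$|H|\le(1+k^2|B|)^{D(H)}$.
\end{lemma}

\begin{proof}
We induct on $|B|$; if $B$ is empty then $|H|=1$. Otherwise fix $x\in B$, and let $H'$ be the set of restrictions of members of $H$ to $B\sm\{x\}$. For $a<b$, let $H_{ab}$ consist of those $h\in H'$ whose extensions by $x\mapsto a$ and by $x\mapsto b$ both lie in $H$. A function with $j\ge1$ extensions in $H$ lies in $\binom j2\ge j-1$ of the sets $H_{ab}$, so
\[
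 |H|\le|H'|+\sum_{a<b}|H_{ab}|.
\]
Put $D=D(H)$. Anything shattered by $H'$ or by $H_{ab}$ is shattered by $H$, to the same pair. Moreover, if $H_{ab}$ shatters $W$ to $\{a,b\}$, then $H$ shatters $W\cup\{x\}$ to $\{a,b\}$. Thus $D(H')\le D$, and $D(H_{ab})\le D-1$ whenever $H_{ab}$ is nonempty.

If $D=0$, every $H_{ab}$ is empty and $|H|\le|H'|\le1$. If $D\ge1$, then with $z=1+k^2(|B|-1)$ the inductive hypothesis gives $|H|\le z^D+k^2z^{D-1}\le(z+k^2)^D$.
\end{proof}

\begin{prevproof}{Lemma}{lem:shatter}
Choose a function $f:[m]\to[k]$ and a $t$-element set $B\sse[m]$ uniformly and independently. Call the pair $(f,B)$ \emph{good} if $f\in G$ and $S^f$ agrees with $f$ on all of $B$. Given $f\in G$, draw the elements of $B$ one at a time. Whatever the earlier draws were, the next is a point of agreement with probability at least $((1/k+2\eps)m-t)/m\ge1/k+\eps$. So the pair is good with probability at least $\eps(1/k+\eps)^t$.

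Fix $B$, and the restriction $g$ of $f$ to $[m]\sm B$, so that the conditional probability of being good is at least this large. The restriction $f|_B$ is still uniform over $k^t$ possibilities. Hence the set
\[
 H=\{f|_B:\ f\text{ extends }g\text{ and }(f,B)\text{ is good}\}
\]
has size at least $\eps(1+k\eps)^t$, which exceeds $(1+k^2t)^{k^2d}$ by~\eqref{eq:t}. Lemma~\ref{lem:nat} gives $D(H)>k^2d$, so $H$ shatters some $d$-element set $W\sse B$ to some pair $\{a,b\}$. Each member of $H$ equals $S^f|_B$ for some $f\in G$ extending $g$, which proves the lemma.
\end{prevproof}

\end{document}
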